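\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\spn}{span}

\title{Gradient flows and centers of convex subsets\\ of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong form of Tits' center conjecture predicts that a closed convex subset
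of a spherical building, not necessarily a subcomplex, is a building or has a center.
We prove it for thick buildings in two situations, both in arbitrary dimension:
for all convex sets containing a chamber, and for all convex subsets of buildings
whose irreducible factors have rank at most three.
The second result comes from a theorem reducing the fixed point problem to irreducible buildings.
The proofs use the gradient flows of Busemann functions on the cone over the building,
together with the commutativity of first variations singled out by Ohta and P\'alfia.
\end{abstract}

\section{Introduction}

Convex subsets of spherical buildings arise in the study of algebraic groups, as fixed point sets
(see \cite{Se}), in geometric invariant theory, as sets of destabilizing one-parameter subgroups
(see \cite{Ke}, \cite{Ro}), and in the geometry of symmetric spaces,
as ideal boundaries of convex sets (see \cite{KL2}).
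In each case one would like to attach a canonical point to the convex set.
A closed convex subset $C$ of a spherical building $B$ is called \emph{completely reducible}
if each of its points has an antipode in $C$; then $C$ is itself a building.
A \emph{center} of $C$ is a point of $C$ fixed by all automorphisms of $B$ that preserve $C$.
The \emph{strong center conjecture} (see \cite[Conjecture~2.10]{BMR1}, \cite[Conjecture~7.4]{BMR2})
reads:
\begin{quote}
\emph{Every closed convex subset of a spherical building is completely reducible or has a center.}
\end{quote}

For convex \emph{subcomplexes} of thick buildings this is Tits' center conjecture.
It was proved type by type by M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LR},
and Ramos-Cuevas \cite{R1}.
M\"uhlherr and Weiss \cite{MW} gave another proof for subcomplexes containing a chamber.
The convex sets coming from invariant theory are in general not subcomplexes,
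and for general convex sets far less is known.
Balser and Lytchak \cite{BL1} settled the case $\dim C \le 2$, even for the full isometry group of $C$,
and Bate, Martin and R\"ohrle \cite{BMR1} treated some special families by extending Kempf's method.
The difficulty is that one cannot pass from a point of $C$ to the simplex that carries it.
For the same reason the reducible case does not follow formally from the irreducible one:
a convex subset of a join need not meet any of the factors.

We replace simplicial operations by motions which every convex set admits.
On the Euclidean cone $X$ over $B$ there are a symmetric product $\ip{x}{y}$
and a (non-associative) sum $x+y$, both computed in a common apartment.
The ray $t \mapsto x+ty$ is the gradient curve of the convex function $-\ip{\cdot}{y}$,
and it stays in the cone over $C$ if $x$ and $y$ belong to that cone.
Two properties govern these curves:
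\begin{enumerate}[(A)]
\item the \emph{commutativity}
\begin{equation}\label{eq:intro}
\frac{d}{dt}\Big|_{t=0^+} \ip{x+ty}{z} =\frac{d}{ds}\Big|_{s=0^+} \ip{x+sz}{y};
\end{equation}
\item the concavity of $\ip{\cdot}{z}$, which bounds both sides of \eqref{eq:intro}
from below by $\ip{y}{z}$.
\end{enumerate}
The idea of combining the symmetry of first variations with convexity is taken from
Ohta and P\'alfia \cite{OP}, who used it to construct gradient flows on $\CAT(1)$-spaces.
In a building, (A) holds already for small difference quotients,
and equality in (B) is rigid (Lemma~\ref{lm:key}).

We give two applications, for thick buildings $B$.
First, the strong center conjecture holds for every closed convex set containing a chamber
(Theorem~\ref{th:chamber}).
This removes the subcomplex hypothesis from the theorem of \cite{MW}.
The proof treats all crystallographic types at once and uses no root groups.
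Second, suppose that in each irreducible factor of $B$ every closed convex set
is completely reducible or has a point fixed by its isometry group.
Then the same is true in $B$ (Theorem~\ref{th:join}).
Together with \cite{BL1}, this proves the conjecture for \emph{all} closed convex subsets of $B$
when the irreducible factors have rank at most three (Corollary~\ref{cr:rank3}).
To our knowledge, these are the first thick buildings of arbitrarily large rank
for which the conjecture is established without any restriction on the convex set.
We do not prove the conjecture in general:
our results do not cover convex sets without a chamber in irreducible buildings of rank at least four.

Several ingredients have antecedents.
Centers of half-apartments play the main role in \cite{MW},
and the study of vertices without antipodes, by building up spheres, goes back to \cite{LR}, \cite{R1}.
Proposition~\ref{pr:Engel} is modeled on Jacobson's version of Engel's theorem \cite[Chapter~II]{Ja}.
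Taking the shortest vector of a convex set as a center is Kempf's device \cite{Ke}.
Semistable measures on buildings were studied by Kapovich, Leeb and Millson \cite{KLM}.
Kleiner and Leeb \cite[Question~1.5]{KL2} asked a related question about the circumradius of $C$
(see \cite{R2} for subcomplexes); we make no claim about circumradii.

Section~\ref{sc:prel} collects the facts on buildings and convex cones that we need.
In Section~\ref{sc:key} we prove the key lemma and use it to compare a convex cone with its equators.
Convex sets containing a chamber are treated in Section~\ref{sc:chamber},
and joins in Section~\ref{sc:join}.

\section{Preliminaries}\label{sc:prel}

Throughout, $B$ is a thick spherical building with its standard $\CAT(1)$-metric.
An \emph{automorphism} of $B$ is a simplicial isometry.
Our references are \cite[Section~3]{KL1} for buildings and \cite{BH} for metric geometry.

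\subsection{The cone over a building}\label{ssc:cone}

Let $X$ be the Euclidean cone over $B$, with tip $0$. It is a complete $\CAT(0)$-space.
We identify $B$ with the set of unit vectors,
and we call the cones over apartments and closed chambers of $B$
the \emph{apartments} and \emph{chambers} of $X$.
Charts identify the apartments with a Euclidean space $V$,
and the changes of charts belong to a finite reflection group $W$.
Fix a fundamental chamber $\sigma_0 \subset V$.
Any two chambers lie in a common apartment.
For $x,y \in X$ put
\[ |x|:=d(0,x), \qquad \ip{x}{y}:=\frac{|x|^2+|y|^2-d^2(x,y)}{2}, \]
and let $x+y$ be twice the midpoint of $x$ and $y$.
In every apartment containing $x$ and $y$ these are the usual product and sum.
Nonzero vectors $x,y$ are \emph{antipodal} if $\ip{x}{y}=-|x||y|$.
The $\CAT(0)$-inequality for the midpoint of $x$ and $y$ says that
\begin{equation}\label{eq:conc}
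\ip{x+y}{z} \ge \ip{x}{z} +\ip{y}{z} \qquad \text{for all } z \in X.
\end{equation}
Thus $\ip{\cdot}{z}$ is concave and positively homogeneous. It is also $|z|$-Lipschitz.

For a chamber $\sigma$, let $\rho_{\sigma}:X \lra V$ be the retraction centered at $\sigma$.
On every apartment containing $\sigma$ it is the chart taking $\sigma$ to $\sigma_0$.
It is $1$-Lipschitz, positively homogeneous and norm-preserving,
and the $W$-orbit of $\rho_{\sigma}(x)$ does not depend on $\sigma$.
Hence
\begin{equation}\label{eq:rho}
\ip{x}{y} \le \rho_{\sigma}(x) \cdot \rho_{\sigma}(y), \qquad \text{with equality if } x \in \sigma.
\end{equation}

Write $B=B_1 \circ \cdots \circ B_m$ as the join of its irreducible factors,
so that $X=X_1 \times \cdots \times X_m$. Automorphisms permute the factors.
We regard the components $x_j$ of $x$ as points of $X$; then $\ip{x_j}{y}=\ip{x_j}{y_j}$.

Let $v,v'$ be antipodal unit vectors, and set
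\[ X^v:=\{z \in X \mid \ip{z}{v}=\ip{z}{v'}=0\} \]
(we suppress $v'$ in the notation).
The union of the lines parallel to the line through $v,0,v'$ is a convex subcone of $X$
isometric to $\R \times X^v$ (\cite[II.2.14]{BH}), with first coordinate $\ip{\cdot}{v}$.
We call it the \emph{parallel set}.
It contains a neighborhood of $v$,
because every chamber containing $v$ lies in an apartment with $v'$.

\subsection{Convex cones}\label{ssc:convex}

A subset of $B$ is \emph{convex} if it contains the geodesic between any two of its points
at distance $<\pi$.
Nonempty closed convex sets $C \subset B$ correspond to nonzero closed convex cones $Y \subset X$.
Such a cone is closed under sums, and isometries of $C$ extend to isometries of $Y$ fixing $0$.
We call $Y$ completely reducible if every nonzero vector in $Y$ has an antipode in $Y$;
this includes $Y=\{0\}$.

Let $P:X \lra Y$ be the nearest point projection. Then
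\begin{equation}\label{eq:proj}
\ip{Pu}{w} \ge \ip{u}{w} \qquad \text{for all } u \in X,\ w \in Y,
\end{equation}
as one sees by letting $t \to \infty$ in $d^2(Pu,tw) \le d^2(u,tw)$.

The \emph{dimension} $n=\dim C+1$ of $Y$ is the largest dimension of a set $Y \cap \sigma$,
where $\sigma$ is a chamber.
The sets $Y \cap \sigma$ of dimension $n$ are the \emph{cells} of $Y$.
A \emph{basis} of a cell consists of $n$ linearly independent vectors in it.

\begin{lemma}\label{lm:cell}
If an apartment $A$ contains a cell $K$, then $Y \cap A \subset \spn K$.
Every point of $Y$ lies in a cell.
\end{lemma}

\begin{proof}
The convex set $Y \cap A$ is covered by finitely many chambers, so its dimension is $n$.
This proves the first claim.
The finitely many cells in $A$ are closed and their union is dense in $Y \cap A$, so they cover it.
Finally, every point of $Y$ lies in an apartment with $K$.
\end{proof}

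We shall use the following results of Balser and Lytchak.

\begin{theorem}[\cite{BL1}, \cite{BL2}]\label{th:BL}
Let $C \subset B$ be nonempty, closed and convex.
\begin{enumerate}[{\rm (i)}]
\item $C$ is completely reducible if and only if it is a building,
and if and only if it contains an isometric copy of the unit sphere of dimension $\dim C$
$($\cite[Theorem~1.1]{BL2}$)$.
\item If $\dim C \le 2$ and $C$ is not a building, then $\Isom(C)$ fixes a point of $C$
$($\cite[Theorem~1.1]{BL1}$)$.
\item If $C$ has diameter $\le \pi/2$, then it has radius $<\pi/2$ $($\cite[Theorem~1.3]{BL1}$)$.
Hence it has a unique circumcenter, which is fixed by $\Isom(C)$.
\end{enumerate}
\end{theorem}

Recall also that, in a complete $\CAT(0)$-space,
a downward directed family of nonempty bounded closed convex sets has a common point
(see \cite[Chapter~2]{Ba}). We refer to this as the \emph{intersection property}.

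\begin{lemma}\label{lm:center}
Let a group $G$ act on $C$ by isometries, and let $N \subset C$ be nonempty and $G$-invariant.
If some $v \in X$ satisfies $\inf_{w \in N} \ip{v}{w}>0$, then $G$ fixes a point of $C$.
\end{lemma}

\begin{proof}
The set $\{y \in Y \mid \ip{y}{w} \ge 1 \text{ for all } w \in N\}$
is closed, convex and $G$-invariant, and it does not contain $0$.
It is nonempty by \eqref{eq:proj}. Its unique point nearest to $0$ is fixed by $G$.
\end{proof}

\section{Key lemma}\label{sc:key}

The ray $t \mapsto x+ty$ lies in an apartment containing $x$ and $y$.
In particular, a bounded part of it is a finite union of segments, each contained in a chamber.

\begin{lemma}[Key lemma]\label{lm:key}
Let $x,y,z \in X$.
\begin{enumerate}[{\rm (i)}]
\item For all sufficiently small $s,t>0$ we have
\begin{equation}\label{eq:comm}
\frac{\ip{x+ty}{z}-\ip{x}{z}}{t} =\frac{\ip{x+sz}{y}-\ip{x}{y}}{s} =:\ip{y}{z}_x.
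\end{equation}
\item If a chamber $\sigma$ contains $x+ty$ for all small $t \ge 0$, then
\[ \ip{y}{z}_x =\rho_{\sigma}(y) \cdot \rho_{\sigma}(z) \ge \ip{y}{z}. \]
\item If $\ip{y}{z}_x=\ip{y}{z}$, then $\ip{x}{y+z}=\ip{x}{y}+\ip{x}{z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sigma$ as in (ii).
Computing in an apartment containing $\sigma$ and $z$, we find for small $t$ that
\[ \ip{x+ty}{x+sz} =|x|^2 +t\ip{x}{y} +s\ip{x+ty}{z}. \]
Exchanging the roles of $(y,t)$ and $(z,s)$ gives, for small $s$,
\[ \ip{x+ty}{x+sz} =|x|^2 +s\ip{x}{z} +t\ip{x+sz}{y}. \]
Comparing the two expressions yields \eqref{eq:comm}.
Its left side does not depend on $s$ and its right side does not depend on $t$, so both are constant.

An apartment containing $\sigma$ and $y$ shows that
$\rho_{\sigma}(x+ty)=\rho_{\sigma}(x)+t\rho_{\sigma}(y)$.
Now (ii) follows from \eqref{eq:rho}.

In the situation of (iii), $\rho_{\sigma}$ preserves the distance between $y$ and $z$.
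Being $1$-Lipschitz, it takes their midpoint to the midpoint of their images.
Thus $\rho_{\sigma}(y+z)=\rho_{\sigma}(y)+\rho_{\sigma}(z)$,
and we conclude by \eqref{eq:rho}, since $x \in \sigma$.
\end{proof}

\begin{remark}\label{rm:key}
The number $\ip{y}{z}_x$ is the product of the initial velocities of the geodesics
from $x$ to $x+y$ and to $x+z$. So (i) is an exact form of the commutativity of \cite{OP}.
We use (ii) and (iii) in Section~\ref{sc:chamber} to control many functions along one gradient curve.
We use (i) to turn the derivative of $\ip{\cdot}{w}$ at a point $v$
into the product with a fixed vector of the given convex cone, as follows.
\end{remark}

Let $Y$ be a closed convex cone of dimension $n$ containing antipodal unit vectors $v,v'$.
We call $Y^v:=Y \cap X^v$ an \emph{equator} of $Y$.
Note that $\R \times Y^v \subset Y$, since $Y$ is closed under adding positive multiples of $v$ and $v'$.

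\begin{lemma}[Equators]\label{lm:equator}
\begin{enumerate}[{\rm (i)}]
\item $Y^v$ is a closed convex cone of dimension $n-1$.
\item For every $w \in Y$ there is $w^{\flat} \in Y^v$ with $|w^{\flat}| \le |w|$ such that,
for every $z \in Y^v$ and all sufficiently small $s>0$,
\begin{equation}\label{eq:flat}
\ip{v+sz}{w} =\ip{v}{w} +s\ip{z}{w^{\flat}}.
\end{equation}
\item $Y$ is completely reducible if and only if $Y^v$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cone $Y^v$ is an intersection of closed convex cones.
Adding $\R_{\ge 0}v$ to one of its cells gives a convex subset of $Y$ in an apartment,
so $\dim Y^v \le n-1$.
Conversely, take a cell of $Y$ containing $v$, and an apartment containing this cell and $v'$.
The orthogonal projection of the cell to $v^{\perp}$ has dimension $n-1$ and lies in $Y^v$.

(ii) For small $t$, the segment $t \mapsto v+tw$ lies in the parallel set $\R \times X^v$.
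It therefore has the form $t \mapsto (a(t),tw^{\flat})$ with $a(t)>0$ and $|w^{\flat}| \le |w|$.
Adding $a(t)v'$ shows that $w^{\flat} \in Y^v$.
For $z \in Y^v$ we have $\ip{v+tw}{z}=t\ip{w^{\flat}}{z}$ and $\ip{v}{z}=0$.
Hence \eqref{eq:flat} follows from \eqref{eq:comm}.

(iii) If $Y^v$ is completely reducible, then by Theorem~\ref{th:BL}(i) it contains
a Euclidean space of dimension $n-1$ with origin $0$.
Then $\R \times Y^v$ contains one of dimension $n$, and $Y$ is completely reducible.

Conversely, let $Y$ be completely reducible and let $0 \ne z \in Y^v$.
Choose $s>0$ such that $u:=v+sz$ and $v$ lie in a common chamber.
Let $u' \in Y$ be antipodal to $u$ with $|u'|=|u|$.
In an apartment containing that chamber and $u'$, the vector $w:=v+u' \in Y$ equals $v-u$.
Thus $|w|=s|z|$, and $\ip{v+tz}{w}$ is affine in $t \in [0,s]$ with slope $-s|z|^2$.
By (ii) we have $\ip{z}{w^{\flat}}=-s|z|^2$ and $|w^{\flat}| \le s|z|$.
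So $w^{\flat}$ is an antipode of $z$.
\end{proof}

\section{Convex sets containing a chamber}\label{sc:chamber}

In \S\S\ref{ssc:roots}, \ref{ssc:Engel} we assume that $W$ is the Weyl group
of a reduced crystallographic root system $\Phi \subset V$.
A \emph{root} of $X$ is a point which corresponds to an element of $\Phi$ in a chart.
The retractions $\rho_{\sigma}$ take roots to elements of $\Phi$.
We need one elementary fact (see \cite[Chapter~VI, \S1.3]{Bo}):
if $\alpha,\beta \in \Phi$, $\alpha \cdot \beta<0$ and $\beta \ne -\alpha$, then
\begin{equation}\label{eq:roots}
\alpha+\beta \in \Phi, \qquad \alpha \cdot \beta =-\tfrac{1}{2}\max\{|\alpha|^2,|\beta|^2\}.
\end{equation}
Let $Y$ be the cone over a closed convex set $C \subset B$, and put
\[ N:=\{y \in Y \mid y \text{ is a root and has no antipode in } Y\}. \]

\subsection{Roots without antipodes}\label{ssc:roots}

\begin{lemma}\label{lm:exist}
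If $Y$ contains a chamber and $N=\emptyset$, then $Y$ contains an apartment.
\end{lemma}

\begin{proof}
Let $\Delta$ be the base of $\Phi$ corresponding to $\sigma_0$. For $J \subset \Delta$ put
\[ F_J:=\{x \in V \mid \alpha \cdot x \ge 0 \text{ for all } \alpha \in J\}. \]
Choose a minimal $J$ such that $F_J \subset Y$ in some chart of some apartment $A$.
This is possible because $F_{\Delta}=\sigma_0$. We have to show that $J=\emptyset$.

Otherwise, let $z$ be the highest root of an irreducible component of the root system generated by $J$.
Then $z \in F_J$, and $J':=\{\alpha \in J \mid \alpha \cdot z=0\}$ is a proper subset of $J$.
Since $N=\emptyset$, the unit vector $v:=z/|z|$ has a unit antipode $v' \in Y$.
The parallel set $\R \times X^v$ contains a ball $U$ of $A$ around $z$.
The vectors of $U$ with first coordinate $|z|$ project isometrically into $X^v$,
and the cone $E$ over their image is a Euclidean space of dimension $\dim V-1$.
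So $A':=\R \times E$ is a Euclidean space of dimension $\dim V$ with origin $0$,
and it contains $U$ and $v'$.
It is an apartment, because every subset of $B$ isometric to a convex subset of a sphere
lies in an apartment (\cite[Proposition~3.9.1]{KL1}).

Use the chart of $A'$ which agrees with the given one on $U$.
The convex cone $Y \cap A'$ contains $U \cap F_J$ and $-z$.
Hence it contains the tangent cone of $F_J$ at $z$, which is $F_{J'}$.
This contradicts the minimality of $J$.
\end{proof}

\begin{lemma}\label{lm:ideal}
If $y,w \in N$ and $\ip{y}{w}<0$, then $y+w \in N$.
\end{lemma}

\begin{proof}
Since $y$ and $w$ are not antipodal, $y+w$ is a root by \eqref{eq:roots}.
Let $\bar{y},\bar{w},\bar{k} \in C$ be the directions of $y,w,y+w$.
Then $\bar{k}$ is an interior point of the geodesic from $\bar{y}$ to $\bar{w}$.
Suppose that $\bar{k}$ has an antipode $\bar{u} \in C$.
Take $p \ne \bar{k}$ on the geodesic from $\bar{k}$ to $\bar{w}$, in a common chamber with $\bar{k}$.
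An apartment containing this chamber and $\bar{u}$ shows that
the path from $\bar{k}$ through $p$ to $\bar{u}$ is a geodesic of length $\pi$.
Therefore the path through $\bar{y},\bar{k},p,\bar{u}$ is a local geodesic in $C$ of length $>\pi$.
In a $\CAT(1)$-space, local geodesics of length $\le \pi$ are minimal (\cite[II.1.4]{BH}).
So $\bar{y}$ has an antipode in $C$, a contradiction.
\end{proof}

\subsection{An Engel-type theorem}\label{ssc:Engel}

\begin{proposition}\label{pr:Engel}
There is $v \in X$ such that $\ip{v}{w} \ge 1$ for all $w \in N$.
\end{proposition}

\begin{proof}
Call $M \subset N$ \emph{positive} if there is $v \in X$ with $\ip{v}{w}>0$ for all $w \in M$.
If $\sigma$ is a chamber containing $v$, then $\ip{v}{w}=\rho_{\sigma}(v) \cdot \rho_{\sigma}(w)$
with $\rho_{\sigma}(w) \in \Phi$.
So $\ip{v}{\cdot}$ takes only finitely many values on $N$,
and it suffices to show that $N$ is positive.

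\emph{Step 1: A maximal positive set.}
For $M,v,\sigma$ as above, the polyhedron
\[ \{x \in \sigma_0 \mid x \cdot \beta \ge 1 \text{ for all } \beta \in \rho_{\sigma}(M)\} \]
is nonempty, and it belongs to a finite list depending only on $\Phi$.
Hence there is $r=r(\Phi)$ such that $M$ is positive if and only if the bounded closed convex set
\[ \{v \in X \mid |v| \le r,\ \ip{v}{w} \ge 1 \text{ for all } w \in M\} \]
is nonempty.
By the intersection property, the union of a chain of positive sets is positive.
Zorn's lemma provides a maximal positive set $M$.

Suppose that $M \ne N$. Then $M \neq \emptyset$, since singletons are positive.
Take $v$ with $\ip{v}{w}>0$ on $M$. By maximality, $\ip{v}{\cdot} \le 0$ on $N \setminus M$.
Choose $y \in N \setminus M$ for which $\ip{v}{y}$ is largest.
If $w \in M$ and $\ip{y}{w}<0$, then $y+w \in N$ by Lemma~\ref{lm:ideal},
and $\ip{v}{y+w}>\ip{v}{y}$ by \eqref{eq:conc}. The choice of $y$ therefore gives
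\begin{equation}\label{eq:normalize}
w \in M,\ \ip{y}{w}<0 \quad \Longrightarrow \quad y+w \in M.
\end{equation}

\emph{Step 2: Monotonicity along the gradient curve.}
Put
\[ v_t:=v+ty, \qquad \varphi(t):=\min_{w \in M} \ip{v_t}{w}, \qquad
 t_0:=-\frac{\ip{v}{y}}{|y|^2} \ge 0. \]
Note that $\ip{v_t}{y}=(t-t_0)|y|^2$. We claim that $\varphi$ is non-decreasing on $[0,t_0]$.

On an interval on which $v_t$ stays in one chamber,
$\varphi$ is the minimum of finitely many affine functions, by \eqref{eq:rho}.
Hence it suffices to show that $\ip{y}{w}_{v_t} \ge 0$ whenever $t \in [0,t_0)$
and $w \in M$ attains the minimum $\varphi(t)$.
Assume the contrary. By Lemma~\ref{lm:key}(ii), for a suitable chamber $\sigma$,
\[ 0>\ip{y}{w}_{v_t} =\rho_{\sigma}(y) \cdot \rho_{\sigma}(w) \ge \ip{y}{w} >-|y||w|, \]
where the last inequality holds because $y$ has no antipode in $Y$.
So \eqref{eq:roots} applies both to $y,w$, in a common apartment,
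and to $\rho_{\sigma}(y),\rho_{\sigma}(w)$.
Since $\rho_{\sigma}$ preserves norms, we obtain $\ip{y}{w}_{v_t}=\ip{y}{w}$.
Lemma~\ref{lm:key}(iii) now yields
\[ \ip{v_t}{y+w} =\ip{v_t}{y}+\ip{v_t}{w} <\varphi(t). \]
This is impossible, since $y+w \in M$ by \eqref{eq:normalize}. The claim follows.

\emph{Step 3: Conclusion.}
We have $\varphi(t_0) \ge \varphi(0)>0$, and $\varphi$ is Lipschitz since roots have bounded length.
For $t$ slightly larger than $t_0$ we thus have $\varphi(t)>0$ and $\ip{v_t}{y}>0$.
So $M \cup \{y\}$ is positive, contrary to the maximality of $M$.
\end{proof}

\begin{corollary}\label{cr:root}
If $N \ne \emptyset$, then $C$ has a center.
\end{corollary}

\begin{proof}
The directions of roots are the points normal to a wall in some apartment,
so they are permuted by the automorphisms of $B$.
Apply Lemma~\ref{lm:center} to the set $\{w/|w| \mid w \in N\}$, using Proposition~\ref{pr:Engel}.
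\end{proof}

\subsection{Existence of a center}\label{ssc:center}

We now return to an arbitrary thick building.

\begin{theorem}[Convex sets containing a chamber]\label{th:chamber}
Let $B$ be a thick spherical building and let $C \subset B$ be a closed convex set containing a chamber.
Then $C$ is completely reducible or has a center.
\end{theorem}

\begin{proof}
Suppose first that $B$ is irreducible.
If its rank is at most $3$, then Theorem~\ref{th:BL}(ii) applies.
Otherwise $W$ is crystallographic, since there are no thick buildings of type $H_4$ (\cite{Ti}).
If $N \ne \emptyset$, then we use Corollary~\ref{cr:root}.
If $N=\emptyset$, then $C$ is completely reducible by Lemma~\ref{lm:exist} and Theorem~\ref{th:BL}(i).

In general, each $C_j:=C \cap B_j$ contains a chamber of $B_j$.
If all $C_j$ are completely reducible, then each contains a sphere of dimension $\dim B_j$.
The join of these spheres lies in $C$, so $C$ is completely reducible.
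Otherwise some $C_j$ has a center $z$ in $B_j$.
The orbit of $z$ under the automorphisms of $B$ preserving $C$ has at most one point in each factor.
The sum of its points has product $1$ with each of them, and Lemma~\ref{lm:center} applies.
\end{proof}

\section{A reduction theorem for joins}\label{sc:join}

From now on the convex set is arbitrary. It may have any dimension and need not meet any factor.

\subsection{Setting and the main theorem}\label{ssc:setting}

We say that a building has \emph{property} (F) if every closed convex subset $C$ of it
is completely reducible or contains a point fixed by $\Isom(C)$.
Property (F) implies the strong center conjecture for that building.

\begin{theorem}[Reduction to irreducible buildings]\label{th:join}
If all irreducible factors of a thick spherical building $B$ have property {\rm (F)}, then so does $B$.
\end{theorem}

By Theorem~\ref{th:BL}(ii), buildings of rank at most $3$ have property (F). This gives:

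\begin{corollary}\label{cr:rank3}
Let $B$ be a thick spherical building whose irreducible factors have rank at most $3$.
Then every closed convex set $C \subset B$ is completely reducible or contains a point fixed by $\Isom(C)$.
In particular, the strong center conjecture holds for $B$.
\end{corollary}

The corollary applies, for instance, to the buildings of arbitrary finite products of the groups
$\mathrm{SL}_2$, $\mathrm{SL}_3$, $\mathrm{SL}_4$, $\mathrm{Sp}_4$, $\mathrm{Sp}_6$,
$\mathrm{Spin}_7$ and $G_2$.

The proof of Theorem~\ref{th:join} has two parts.
In the absence of a fixed point we find a finite measure on $Y$ with negative potential.
We then deform this measure until its potential vanishes at some nonzero vector.
That vector turns out to lie in a convex subcone which embeds into a single factor.

\subsection{Stable measures}\label{ssc:stable}

Let $Y \ne \{0\}$ be a closed convex cone of dimension $n$.
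A \emph{measure} on $Y$ will always be nonnegative and finitely supported in $Y \setminus \{0\}$.
Its \emph{potential} is the concave function
\[ f_{\nu}(u):=\sum_w \nu(w) \ip{u}{w}, \qquad u \in X. \]

\begin{definition}\label{df:stable}
A measure $\nu$ on $Y$ is \emph{semistable} if $f_{\nu} \le 0$ on $Y$,
and \emph{stable} if $f_{\nu}<0$ on $Y \setminus \{0\}$.
\end{definition}

By \eqref{eq:proj} we have $f_{\nu}(u) \le f_{\nu}(Pu)$.
So a semistable measure satisfies $f_{\nu} \le 0$ on all of $X$.
For a finite set $S \subset Y \setminus \{0\}$, put
\[ \ell(u):=(\ip{u}{w})_{w \in S} \in \R^S, \qquad
 D_S:=\{a \in \R^S \mid a \le \ell(u) \text{ for some } u \in X\}, \]
and let $\Sigma_S \subset \R^S$ be the cone of semistable measures supported in $S$.

\begin{lemma}\label{lm:poly}
\begin{enumerate}[{\rm (i)}]
\item $D_S$ and $\Sigma_S$ are convex polyhedral cones, each the polar of the other.
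\item If $\mu$ is stable, then there is $\ve>0$ such that $f_{\mu}(y) \le -\ve|y|$ for all $y \in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a chamber $\sigma$, identified with $\sigma_0$, the map $\ell$ is the linear map
$x \mapsto (x \cdot \rho_{\sigma}(w))_{w \in S}$.
As $\sigma$ varies only finitely many such maps occur,
because each $\rho_{\sigma}(w)$ stays in one $W$-orbit.
Hence $D_S$ is a finite union of polyhedral cones.
It is convex by \eqref{eq:conc}, and therefore polyhedral.
It contains the negative orthant, so its polar is $\Sigma_S$.

(ii) On each chamber, $f_{\mu}$ is one of finitely many nonpositive linear functions
on the simplicial cone $\sigma_0$.
Write $y$ as a nonnegative combination of the unit vertices of a chamber containing it,
and delete the vertices at which $f_{\mu}<0$.
This gives a point $u$ with $f_{\mu}(u)=0$ and $\ve d(y,u) \le -f_{\mu}(y)$,
where $\ve>0$ depends only on $\mu$.
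Since $f_{\mu}(Pu) \ge 0$, we have $Pu=0$. For $y \in Y$ it follows that $|y|=d(Py,Pu) \le d(y,u)$.
\end{proof}

\begin{proposition}[Existence of stable measures]\label{pr:stable}
Suppose that $G:=\Isom(C)$ fixes no point of $C$.
Then either there is a stable measure on $Y$,
or $Y$ contains a $G$-invariant cone $Y'$ obtained from $Y$ by passing to an equator one or more times.
\end{proposition}

\begin{proof}
\emph{Step 1: Every basis $e_1,\ldots,e_n$ of a cell lies in the support of a semistable measure.}
Suppose not, and let $S$ be any finite set containing this basis.
Consider the polyhedron $\{a \in \R^S \mid a \ge 0,\ \sum_i a(e_i) \ge 1\}$.
If it were disjoint from $D_S$, a linear functional would separate the two strictly.
This functional would be an element $\nu \in \Sigma_S$ with $\nu(e_i)>0$ for all $i$.
So the two sets meet, and by \eqref{eq:proj} and scaling there is $y \in Y$ with
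\[ \ip{y}{w} \ge 0 \ \text{ for all } w \in S, \qquad \sum_i \ip{y}{e_i}=1. \]
By Lemma~\ref{lm:cell}, $y$ lies in the span of the $e_i$ in some apartment.
Hence $|y| \le r$ for a constant $r$ independent of $S$.
Apply the intersection property to the sets
\[ \Big\{ y \in Y \,\Big|\, |y| \le r,\ \sum_i \ip{y}{e_i} \ge 1,\
 \ip{y}{w} \ge 0 \text{ for all } w \in S \Big\}. \]
We obtain a point of $C$ within distance $\pi/2$ of all points of $C$.
The set of all such points is closed, convex and $G$-invariant, of diameter $\le \pi/2$.
By Theorem~\ref{th:BL}(iii), $G$ has a fixed point, a contradiction.

Every nonzero $w \in Y$ belongs to a basis of a cell,
so it lies in the support of a semistable measure.

\emph{Step 2: Zero sets.}
For semistable $\nu$, the set $Z_{\nu}:=\{y \in Y \mid f_{\nu}(y)=0\}$ is a closed convex cone.
Equality must hold in \eqref{eq:conc} term by term,
so $\ip{\cdot}{w}$ is additive on $Z_{\nu}$ for every $w$ in the support of $\nu$.
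Fix a semistable $\nu_0$ whose support contains a basis of a cell $Y \cap \sigma$.
By Lemma~\ref{lm:cell}, for $y \in Y$ the vector $\rho_{\sigma}(y)$ is determined linearly
by the products of $y$ with this basis.
Hence $\rho_{\sigma}$ is additive on $Z_{\nu_0}$.
As it also preserves norms, it identifies $Z_{\nu_0}$ isometrically
with a closed convex cone in a Euclidean space.

Let $Z$ be the intersection of all $Z_{\nu}$. It is $G$-invariant.
If $Z=\{0\}$, then by compactness of the unit sphere of $Z_{\nu_0}$
already finitely many $Z_{\nu}$ intersect in $\{0\}$.
The sum of the corresponding measures is stable.

Suppose that $Z \ne \{0\}$. Then $Z$ is a linear space,
for otherwise the centroid of its intersection with the unit ball would be a nonzero fixed vector.
By Step~1, $\ip{\cdot}{w}$ is linear on $Z$ for every $w \in Y$.
Thus the $G$-invariant cone
\[ Y':=\{w \in Y \mid \ip{z}{w}=0 \text{ for all } z \in Z\} \]
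is obtained by taking equators successively with respect to the pairs $\pm z$,
where $z$ runs through an orthonormal basis of $Z$.
\end{proof}

\subsection{Pure vectors}\label{ssc:pure}

A \emph{form} on $Y$ is a function of the type
\[ q(y,w)=\ip{(\iota y)_j}{(\iota w)_j}, \qquad y,w \in Y, \]
where $\iota:Y \lra X$ is an isometric embedding fixing $0$ and $1 \le j \le m$.
The image of $\iota$ is again a closed convex cone, and $\iota$ commutes with sums and scaling.
Both $q$ and $\ip{\cdot}{\cdot}-q$ are symmetric, positively homogeneous,
and superadditive in each variable.
Their sum is bilinear on $Y \cap A$ for every apartment $A$.
Hence $q$ is bilinear on $Y \cap A$ as well,
and it extends to a bilinear form on the span of $Y \cap A$.

Fix a set $\cQ$ of forms. For a function $c:\cQ \lra \R$, put
\[ Y_c:=\{y \in Y \mid q(y,w)=c(q)\ip{y}{w} \text{ for all } w \in Y,\ q \in \cQ\}. \]
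We call the elements of the sets $Y_c$ \emph{pure}.

\begin{lemma}\label{lm:pure}
\begin{enumerate}[{\rm (i)}]
\item A vector $y \in Y$ belongs to $Y_c$ as soon as the defining identities hold
for all $w$ in a basis of one cell.
\item Each $Y_c$ is a closed convex cone.
\item If $c \ne c'$, then $\ip{y}{y'}=0$ for all $y \in Y_c$ and $y' \in Y_{c'}$.
At most $n$ of the cones $Y_c$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K_0$ be a cell containing $y$, let $K$ be any cell, and take an apartment $A$ containing both.
The function $q(y,\cdot)-c(q)\ip{y}{\cdot}$ is linear on $Y \cap A$,
and $\spn K=\spn K_0$ by Lemma~\ref{lm:cell}.
So this function vanishes on a basis of $K$ if and only if it vanishes on $K_0$,
and then it vanishes on $K$. Since the cells cover $Y$, (i) follows.

(ii) Any $y,y' \in Y_c$ lie in an apartment containing a cell.
By bilinearity, $y+y'$ satisfies the identities on that cell, and we apply (i).
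Closedness is clear.

(iii) The symmetry of $q$ gives $c(q)\ip{y}{y'}=q(y,y')=c'(q)\ip{y}{y'}$,
which proves the first claim.
Next fix a cell $K=Y \cap \sigma$.
The restriction of each $q$ to $K$ defines a symmetric bilinear form
on the $n$-dimensional space $E:=\spn \rho_{\sigma}(K)$.
Let $0 \ne y \in Y_c$. An apartment containing $\sigma$ and $y$ shows that $\rho_{\sigma}(y) \in E$
is a joint eigenvector of these forms, with eigenvalues $c(q)$.
Joint eigenvectors for different $c$ are orthogonal, so there are at most $n$ such $c$.
\end{proof}

\begin{lemma}[Critical measures]\label{lm:critical}
If there is a stable measure on $Y$,
then there are a pure unit vector $v \in Y$ and a semistable measure $\nu$ such that $f_{\nu}(v)=0$ and
\begin{equation}\label{eq:isolated}
f_{\nu}(y)<0 \quad \text{for all } y \in Y \setminus \R_{\ge 0}v
 \text{ lying in a common chamber with } v.
\end{equation}
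\end{lemma}

\begin{proof}
Let $S$ consist of the support of a stable measure and a basis of a cell $K$.
By Lemma~\ref{lm:poly}(ii), $\Sigma_S$ has an interior point, all of whose coordinates are positive.
A point mass is never semistable.
The segment from the interior point to a point mass therefore leaves $\Sigma_S$
at a point with positive coordinates.
Hence some facet of $\Sigma_S$ has a relative interior point $\nu$ with positive coordinates.
By Lemma~\ref{lm:poly}(i), the set
\[ \Lambda:=\{a \in D_S \mid \nu \cdot a=0\} \]
is the normal cone of $\Sigma_S$ at $\nu$, so it is a ray.

Take $0 \ne a \in \Lambda$ and $u \in X$ with $a \le \ell(u)$.
Then $a \le \ell(Pu)$ by \eqref{eq:proj}, while $\nu \cdot \ell(Pu) \le 0=\nu \cdot a$.
Since $\nu$ has positive coordinates, we get $a=\ell(Pu)$.
Thus $v:=Pu/|Pu| \in Y$ satisfies $f_{\nu}(v)=0$ and $\Lambda=\R_{\ge 0}\,\ell(v)$.

To prove \eqref{eq:isolated}, let $y \in Y$ lie in a common chamber with $v$, and let $f_{\nu}(y)=0$.
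Then $\ell(y)=\kappa \ell(v)$ for some $\kappa \ge 0$.
In an apartment containing that chamber and $K$, the vector $y-\kappa v$ is orthogonal to $K$.
It also lies in $\spn K$, by Lemma~\ref{lm:cell}. So $y=\kappa v$.

It remains to see that $v$ is pure. Let $q \in \cQ$ be given by $\iota$ and $j$, and put
\[ a_i:=\big( \ip{(\iota v)_i}{\iota w} \big)_{w \in S}, \qquad 1 \le i \le m. \]
If $\nu' \in \Sigma_S$, then its image under $\iota$ is a semistable measure on $\iota(Y)$,
so its potential is nonpositive on all of $X$.
Evaluating at $(\iota v)_i$ gives $\nu' \cdot a_i \le 0$. Hence $a_i \in D_S$.
Since $\sum_i a_i=\ell(v)$ and $\nu \cdot \ell(v)=0$, every $a_i$ lies in $\Lambda$.
In particular $a_j=c(q)\ell(v)$ for some number $c(q)$.
This means that $q(v,w)=c(q)\ip{v}{w}$ for all $w \in S$.
By Lemma~\ref{lm:pure}(i) we conclude that $v \in Y_c$.
\end{proof}

The commutativity, in the form \eqref{eq:flat}, now allows an induction on the dimension.

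\begin{proposition}\label{pr:descent}
Suppose that there is a stable measure on $Y$ and that all cones $Y_c$ are completely reducible.
Then $Y$ is completely reducible.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all sets of forms simultaneously.
Take $v$ and $\nu$ as in Lemma~\ref{lm:critical}, say $v \in Y_{c_0}$.
By assumption $v$ has a unit antipode $v' \in Y_{c_0}$.
By Lemma~\ref{lm:equator}(iii), it suffices to show that the equator $Y^v$ is completely reducible.
This is trivial if $n=1$, so let $n>1$.
We check the two hypotheses for $Y^v$, equipped with the restrictions of the forms in $\cQ$.

Let $\nu^{\flat}$ be the image of $\nu$ under $w \mapsto w^{\flat}$, with any mass at $0$ discarded.
For $0 \ne z \in Y^v$ and small $s>0$, the point $v+sz$ lies in a common chamber with $v$
and is not a multiple of $v$.
By \eqref{eq:flat} and \eqref{eq:isolated},
\[ s f_{\nu^{\flat}}(z) =f_{\nu}(v+sz)-f_{\nu}(v) <0. \]
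Thus $\nu^{\flat}$ is a stable measure on $Y^v$.

Next we show that $(Y^v)_c=Y_c \cap Y^v$. The inclusion $\supset$ is clear.
Let $y \in (Y^v)_c$, let $K'$ be a cell of $Y^v$ containing $y$,
and let $A$ be an apartment containing $K'$ and $v$.
By Lemma~\ref{lm:equator}(i), $K'$ and $v$ span a space of dimension $n$.
So $Y \cap A$ lies in this space and contains a cell of $Y$.
The linear function $q(y,\cdot)-c(q)\ip{y}{\cdot}$ vanishes on $K'$.
It also vanishes at $v$, because $\ip{y}{v}=0$ and $q(y,v)=c_0(q)\ip{y}{v}=0$.
Hence $y \in Y_c$ by Lemma~\ref{lm:pure}(i).

If $c \ne c_0$, then $Y_c \subset Y^v$ by Lemma~\ref{lm:pure}(iii), so $(Y^v)_c=Y_c$.
The remaining cone $(Y^v)_{c_0}$ is an equator of $Y_{c_0}$,
so it is completely reducible by Lemma~\ref{lm:equator}(iii).
The induction hypothesis therefore applies to $Y^v$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:join}}\label{ssc:proof}

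Let $C \subset B$ be nonempty, closed and convex, with cone $Y$,
and suppose that $G:=\Isom(C)$ fixes no point of $C$.
We prove by induction on the dimension that $Y$ is completely reducible.

Assume first that the second alternative of Proposition~\ref{pr:stable} holds.
The cone $Y'$ has smaller dimension than $Y$.
It is $G$-invariant, so its isometry group fixes no nonzero vector.
Thus $Y'$ is completely reducible, either because it is $\{0\}$ or by the induction hypothesis.
Repeated use of Lemma~\ref{lm:equator}(iii) shows that $Y$ is completely reducible.

We may therefore assume that there is a stable measure on $Y$. Let $\cQ$ be the set of forms
\[ q_{g,j}(y,w):=\ip{(gy)_j}{(gw)_j}, \qquad g \in G,\ 1 \le j \le m. \]
The group $G$ permutes these forms, and hence it permutes the cones $Y_c$.
By Proposition~\ref{pr:descent}, it is enough to show that every $Y_c$ is completely reducible.

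Suppose that some $Y_c$ is not. Then $Y_c \ne \{0\}$,
and the numbers $c_j:=c(q_{\mathrm{id},j})$ add up to $1$.
Choose $j$ with $c_j>0$.
The map $y \mapsto y_j/\sqrt{c_j}$ preserves products on $Y_c$,
so it is an isometry from $Y_c$ onto a closed convex cone in $X_j$.
Since $B_j$ has property (F), there is a unit vector $z \in Y_c$
fixed by the stabilizer of $Y_c$ in $G$.
Distinct points of the orbit $Gz$ then lie in distinct cones $Y_{c'}$.
By Lemma~\ref{lm:pure}(iii), the orbit is finite and its points have pairwise product $0$.
Let $u$ be their sum, with any bracketing.
By \eqref{eq:conc} we have $\ip{u}{z'} \ge 1$ for all $z' \in Gz$.
Lemma~\ref{lm:center} now gives a $G$-fixed point in $C$.
This contradiction proves Theorem~\ref{th:join}. \qed

\end{document}
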